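\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{The refined Primc identity at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dousse and Lovejoy refined Primc's partition identity to a product with three colour variables, two more than the underlying character of $A_1^{(1)}$ carries. We extend their theorem, with all three variables, to every level and every highest weight, and we determine exactly when the result is an infinite product. The proof rests on a refinement of the Weyl--Kac formula by parity statistics on crystals, which also gives the corresponding theorem in type $D_{n+1}^{(2)}$.
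\end{abstract}

\maketitle

\section{Introduction}

The first Rogers--Ramanujan identity says that every integer has as many partitions into parts differing by at least two as partitions into parts congruent to $\pm1$ modulo $5$. Lepowsky and Wilson \cite{LW} explained it as two ways of computing a character of the affine Lie algebra $A_1^{(1)}$. Primc \cite{Primc} obtained further identities of this kind from perfect crystals. There the energy function supplies the difference conditions, by the character formula of \cite{KMN1,KMN2}, and the Weyl--Kac formula supplies the product. As usual, we write
\[
(a;q)_\infty=\prod_{k\ge0}(1-aq^k),\qquad (a_1,\dots,a_r;q)_\infty=(a_1;q)_\infty\cdots(a_r;q)_\infty .
\]

One of Primc's identities concerns partitions into positive parts of four colours, in which a part of colour $x$ exceeds the next part, of colour $y$, by at least the entry $(x,y)$ of
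\begin{equation}\label{eq:primc}
\bordermatrix{ & a & b & c & d \cr a & 2&1&2&2 \cr b &1&0&1&1 \cr c &0&1&0&2 \cr d&0&1&0&2}.
\end{equation}
Dousse and Lovejoy refined it as follows.

\begin{theorem}[\cite{DL}]\label{th:DL}
If $q$ marks the size and $a,c,d$ mark the numbers of parts of these colours, then the generating function for Primc's partitions is
\[
\frac{(-aq,-dq;q^2)_\infty}{(q;q)_\infty(cq;q^2)_\infty}.
\]
\end{theorem}

The character of the basic module accounts only for the case $c=ad=1$, so this theorem has two parameters more than the character formula predicts.

Subsequent work has gone in two directions. At level one, Dousse \cite{Dousse} gave finite versions with all four colours. Dousse and Konan \cite{DK1,DK2} passed to $n^2$ colours and type $A_{n-1}^{(1)}$, without tracking the colours of weight zero such as $c$. Konan \cite{Konan} proved general weighted words theorems which cover level one in type $D_{n+1}^{(2)}$. At higher level, Dousse, Hardiman and Konan \cite{DHK} treated $A_1^{(1)}$, and Han \cite{Han} treated all classical affine types. Their generating functions are characters or specialisations of characters, so the two extra parameters are absent. At level two, Dombos and Jang \cite{DJ} found one-parameter refinements of the principal specialisation.

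We show that both extra parameters exist at every level, where they record parities. Fix integers $k_0,k_1\ge0$ with $\ell=k_0+k_1\ge1$. Our colours are the $(\ell+1)^2$ pairs $(x,y)$ with $0\le x,y\le\ell$, and the minimal differences are
\begin{equation}\label{eq:D}
D\big((x,y),(x',y')\big)=\max(x,y)+\max(x',y')-2\min(y,x').
\end{equation}
The \emph{ground} is the colour $g=(k_1,k_1)$. Following the grounded partitions of \cite{DK2}, we let $\mathcal P_{k_0,k_1}$ be the set of sequences $\pi$ of integers $\lambda_1,\lambda_2,\dots$, with colours $c_1,c_2,\dots$, such that
\begin{equation}\label{eq:grounded}
\lambda_m-\lambda_{m+1}\ge D(c_m,c_{m+1})\ \text{ for all $m$},\qquad (\lambda_m,c_m)=(0,g)\ \text{ for large $m$}.
\end{equation}
Put $|\pi|=\sum\lambda_m$, and let $\omega(\pi)$ be the sum of $y-x$ over the colours of all parts. Let
\begin{align*}
o_0(\pi)&=\text{the number of parts with }\max(x,y)\not\equiv k_1\pmod 2,\\
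o_1(\pi)&=\text{the number of parts with }\min(x,y)\not\equiv k_1\pmod 2,
\end{align*}
and define
\[
P_{k_0,k_1}(q,z,u,v)=\sum_{\pi\in\mathcal P_{k_0,k_1}}q^{|\pi|}z^{\omega(\pi)}u^{o_0(\pi)}v^{o_1(\pi)}.
\]
For $(k_0,k_1)=(1,0)$, name the colours $a=(1,0)$, $b=(0,0)$, $c=(1,1)$ and $d=(0,1)$. Then \eqref{eq:D} is the matrix \eqref{eq:primc}, and $P_{1,0}$ is the series of Theorem~\ref{th:DL} with
\[
a=u/z,\qquad c=uv,\qquad d=uz .
\]
This change of variables loses no information.

To state the main theorem, set
\[
\phi_k(Y;t)=\begin{cases}-Y^{k+1},&k\text{ odd},\\[2pt] -Y^{k+1}\dfrac{t+Y}{1+tY},&k\text{ even},\end{cases}
\qquad
\psi_j(Y)=\begin{cases}\phi_{k_0}(Y;u),&j\text{ odd},\\ \phi_{k_1}(Y;v),&j\text{ even},\end{cases}
\]
and
\[
\Theta=\frac{(-uzq,\,-uq/z,\,-vz,\,-vq^2/z;q^2)_\infty}{(q;q)_\infty\,(uvq,\,q^2,\,z^2,\,q^2/z^2;q^2)_\infty}.
\]

\begin{theorem}\label{th:main}
For all $k_0,k_1$ as above, $P_{k_0,k_1}=\Theta\,N_{k_0,k_1}$, where
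\begin{equation}\label{eq:N1}
N_{k_0,k_1}=1+\sum_{m\ge1}\Bigg(\prod_{j=0}^{m-1}\psi_j(zq^j)+\prod_{j=1}^{m}\psi_j(q^j/z)\Bigg).
\end{equation}
\end{theorem}

All of these are formal power series in $X=q/z$ and $Y=z$ with coefficients in $\Z[u,v]$. The formula shows that
\begin{equation}\label{eq:sym}
P_{k_1,k_0}(q,z,u,v)=P_{k_0,k_1}(q,q/z,v,u).
\end{equation}
By an \emph{infinite product} we mean a finite product of factors $(\pm M;q^r)_\infty^{\pm1}$, where $r\ge1$ and $M$ is a monomial in $u,v,X,Y$ divisible by $X$ or $Y$. Theorem~\ref{th:DL} belongs to the following complete list.

\begin{theorem}\label{th:prod}
The series $P_{k_0,k_1}$ is an infinite product if and only if $(k_0,k_1)$ is, up to order, one of
\[
(1,0),\qquad (K-1,K-1),\qquad (2K-1,K-1),
\]
with $K$ a positive even integer. For such $K$,
\begin{align*}
P_{K-1,K-1}&=\Theta\cdot(z^K,q^K/z^K,q^K;q^K)_\infty,\\
P_{2K-1,K-1}&=\Theta\cdot(z^K,q^{2K}/z^K,q^{2K};q^{2K})_\infty\,(q^{2K}z^{2K},q^{2K}/z^{2K};q^{4K})_\infty .
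\end{align*}
\end{theorem}

Primc's dilation is $q\to q^2$, $z\to q$. It turns a part $k$ of colour $(x,y)$ into $2k+y-x$. After this dilation there is a product for every $(k_0,k_1)$, with one free parameter for each odd $k_i$.

\begin{corollary}\label{cor:dil}
Put $u=1$ if $k_0$ is even and $v=1$ if $k_1$ is even. Then
\[
P_{k_0,k_1}(q^2,q,u,v)=\frac{(-uq,-vq;q^2)_\infty\,(q^{k_0+1},q^{k_1+1},q^{\ell+2};q^{\ell+2})_\infty}{(q^2;q^2)_\infty^2\,(q^2,uvq^2;q^4)_\infty}.
\]
\end{corollary}

For $u=v=1$ this is the product of \cite{DHK} divided by $(q^2;q^2)_\infty$. For $\ell=3$ it contains the Rogers--Ramanujan products.

The first new case of Theorem~\ref{th:prod} is an identity in nine colours.

\begin{corollary}\label{cor:two}
We have
\[
P_{1,1}=\frac{(-uzq,\,-uq/z,\,-vz,\,-vq^2/z;q^2)_\infty}{(q;q)_\infty(uvq;q^2)_\infty}.
\]
In particular, let $A(n;i,j)$ count the $\pi\in\mathcal P_{1,1}$ with $2|\pi|+\omega(\pi)=n$, $o_0(\pi)=i$ and $o_1(\pi)=j$. Let $B(n;i,j)$ count the partitions of $n$ into red and green parts such that no odd part repeats in the same colour, no multiple of $4$ is green, $j$ parts are green, and $i$ parts are either odd and red or even and green. Then
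\[
A(n;i,j)=B(n;i,j).
\]
\end{corollary}

After dilation and removal of the factor $1/(q^2;q^2)_\infty$, the case $u=v$ of this product is one of those in \cite{DJ}.

We deduce Theorem~\ref{th:main} from a refinement of the Weyl--Kac formula which holds for every symmetrisable Kac--Moody algebra (Theorem~\ref{th:WK}). The same argument gives an identity for every rank, level and highest weight in type $D_{n+1}^{(2)}$ (Theorem~\ref{th:rank}), and Theorem~\ref{th:main} is its case $n=1$. This occupies Section~2. In Section~3 we prove the product formulas and give examples.

\section{Proof of Theorem~\ref{th:main}}

\subsection{Idea of the proof}
Up to an ordinary partition, the elements of $\mathcal P_{k_0,k_1}$ are those of the crystal $B(k_0\Lambda_0+k_1\Lambda_1)$. We shall see that $o_i$ alternately rises and falls by one along each $i$-string, and is constant along all other strings. This determines the refined character of a string. Demazure crystals then express the refined character of the whole crystal as a quotient of two sums over the Weyl group. The denominator does not depend on the highest weight, so it can be computed at level one.

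The deformation which appears has precedents in the theory of Koornwinder polynomials. The operators implicit in Section~\ref{sec:WK} are degenerations of the Hecke operators used there \cite{Sahi}, which Ion \cite{Ion} related to Demazure characters. In finite type $B_n$, with $k_n$ even, our quotient is the interpolation between symplectic and odd orthogonal characters studied by Bisi and Zygouras \cite{BZ}. Rains and Warnaar \cite{RW} used Koornwinder parameters to treat characters of several affine types together.

\subsection{A parity statistic on crystals}
Let $\mathfrak g$ be a symmetrisable Kac--Moody algebra with simple roots $\alpha_i$, coroots $h_i$, Cartan matrix $a_{ij}=\langle h_i,\alpha_j\rangle$ and Weyl group $W$. Let $\Lambda$ be a dominant integral weight and put $k_i=\langle h_i,\Lambda\rangle$. We write $B(\Lambda)$ for its crystal, $b_\Lambda$ for the highest weight element, and $f_i$ for the lowering Kashiwara operators. Call a node $i$ \emph{even} if $a_{ij}$ is even for all $j$.

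\begin{lemma}\label{lem:stat}
Let $i$ be an even node. There is a unique function $o_i\colon B(\Lambda)\to\Z_{\ge0}$ with $o_i(b_\Lambda)=0$ such that, whenever $f_jb\ne0$,
\begin{equation}\label{eq:rule}
o_i(f_jb)-o_i(b)=\begin{cases}(-1)^{\ve_i(b)},&j=i,\\ 0,&j\ne i.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness holds because $B(\Lambda)$ is connected. For existence we use Kashiwara's embedding \cite{Kas,Nak}, which says the following. Fix a sequence $i_1,i_2,\dots$ containing every node infinitely often. Then the elements of $B(\Lambda)$ can be identified with certain finitely supported sequences $(\xi_m)$ of non-negative integers, $b_\Lambda$ being the zero sequence. If
\[
\sigma_m=\xi_m+\sum_{m'>m}a_{i_mi_{m'}}\xi_{m'},
\]
then $\ve_j(b)=\max\{\sigma_m:i_m=j\}$. When $f_jb\neq0$, it is obtained by adding $1$ to $\xi_m$, where $m$ is the least index with $i_m=j$ attaining this maximum.

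Let $o_i(b)$ be the number of $m$ such that $i_m=i$ and $\xi_m$ is odd. Since $i$ is even, $\sigma_m\equiv\xi_m\pmod2$ whenever $i_m=i$. So the coordinate raised by $f_i$ has the parity of $\ve_i(b)$, and \eqref{eq:rule} follows.
\end{proof}

\subsection{A refined Weyl--Kac formula}\label{sec:WK}
Let $t_i$ be an indeterminate if $i$ is even, and let $t_i=1$ otherwise. For $S\subseteq B(\Lambda)$ put
\[
\ch S=\sum_{b\in S}e^{\wt b}\prod_{i\text{ even}}t_i^{o_i(b)},\qquad F_\Lambda=e^{-\Lambda}\ch B(\Lambda).
\]
Let $\tau_i=t_i$ if $k_i$ is even, and let $\tau_i=1$ if $k_i$ is odd. For a real root $\beta\in W\alpha_i$ define
\[
\gamma_\beta=-e^{-\beta}\,\frac{\tau_i+e^{-\beta}}{1+\tau_ie^{-\beta}}.
\]
This is well defined. Indeed, distinct simple reflections are conjugate only if they are joined by a chain of edges with $a_{jk}=a_{kj}=-1$, and no such edge meets an even node. Note that $w(\gamma_\beta)=\gamma_{w\beta}$ and $\gamma_{-\beta}=1/\gamma_\beta$.

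Let $\Inv(w)$ be the set of positive roots $\beta$ with $w^{-1}\beta<0$, and put
\[
\Gamma_w=\prod_{\beta\in\Inv(w)}\gamma_\beta,\qquad N_\Lambda=\sum_{w\in W}\Gamma_w\,e^{w\Lambda-\Lambda}.
\]
We work in the ring $R$ of formal power series in the $e^{-\alpha_i}$ over the polynomial ring in the $t_i$. Every term of $\Gamma_w$ has degree at least the length of $w$. Hence $N_\Lambda$ belongs to $R$ and has constant term $1$. We write $\gamma^0_\beta$, $\Gamma^0_w$ and $N_0$ for the objects attached to the weight $0$, for which $\tau_i=t_i$ for all $i$.

\begin{theorem}\label{th:WK}
For every dominant integral weight $\Lambda$, we have $F_\Lambda=N_\Lambda/N_0$.
\end{theorem}

When all $t_i$ equal $1$, we have $\gamma_\beta=-e^{-\beta}$ and this is the Weyl--Kac formula.

\begin{proof}
The weights of $B(\Lambda)$ form a $W$-stable set, and all of them are $\le\Lambda$. So for every formal sum $f$ supported on these weights, the series
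\[
J(f)=\sum_{w\in W}\Gamma_w\,w(f)
\]
is an element of $e^\Lambda R$. Each of its coefficients involves only finitely many $w$, and hence only finitely many coefficients of $f$. We compute $J(\ch B(\Lambda))$ in two ways. We shall use the fact that $\Gamma_{ws_i}=\Gamma_w\gamma_{w\alpha_i}$ when $w\alpha_i>0$.

\emph{Step 1: one string.} Let $S=\{b,f_ib,\dots,f_i^mb\}$ be an $i$-string with top element $b$. Write $\ch\{b\}=Te^\mu$, where $T$ is a monomial in the $t_j$, and put $Y=e^{-\alpha_i}$. Then $m=\langle h_i,\mu\rangle$, so $m\equiv k_i\pmod 2$ if $i$ is even. By \eqref{eq:rule},
\begin{equation}\label{eq:string}
\ch S=Te^\mu\big(1+t_iY+Y^2+t_iY^3+\cdots\big),
\end{equation}
with $m+1$ terms in the bracket. Summing the geometric series gives, for either parity of $m$,
\[
\ch S=T\kappa\,\big(e^\mu+\gamma_{\alpha_i}e^{s_i\mu}\big),\qquad \kappa=\frac{1+t_iY}{1-Y^2}.
\]
We have $s_i(\kappa)=1-\kappa$ and $\gamma_{\alpha_i}s_i(\gamma_{\alpha_i})=1$. It follows that
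\[
G=\ch S-\ch\{b\}=T\big((\kappa-1)e^\mu+\kappa\gamma_{\alpha_i}e^{s_i\mu}\big)
\]
satisfies $\gamma_{\alpha_i}s_i(G)=-G$. Thus if $w\alpha_i>0$, then
\[
\Gamma_{ws_i}\,ws_i(G)=\Gamma_w\,w\big(\gamma_{\alpha_i}s_i(G)\big)=-\Gamma_w\,w(G).
\]
The terms of $J(G)$ cancel in pairs, and so
\begin{equation}\label{eq:Jstring}
J(\ch S)=J(\ch\{b\}).
\end{equation}

\emph{Step 2: Demazure crystals.} By \cite[Section 3]{Kas}, there are finite sets $B_w\subseteq B(\Lambda)$, for $w\in W$, with the following properties.
\begin{enumerate}
\item $B_1=\{b_\Lambda\}$, and $B_{s_iw}=\bigcup_{m\ge0}f_i^mB_w\setminus\{0\}$ if $s_iw>w$.
\item If an $i$-string meets $B_w$, the intersection is either its top element or the whole string.
\item Every finite subset of $B(\Lambda)$ lies in some $B_w$.
\end{enumerate}
So if $s_iw>w$, then $B_{s_iw}$ is obtained from $B_w$ by replacing some top elements by their full $i$-strings. By \eqref{eq:Jstring} and induction on the length, $J(\ch B_w)=J(e^\Lambda)$ for all $w$. Property (3) now gives
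\begin{equation}\label{eq:J1}
J(\ch B(\Lambda))=J(e^\Lambda)=e^\Lambda N_\Lambda .
\end{equation}

\emph{Step 3: symmetry.} Write $C=\ch B(\Lambda)$. If $i$ is an even node and $k_i$ is odd, then \eqref{eq:string} has an even number of terms, and
\[
(1+t_iY)\,s_i(\ch S)=(t_i+Y)\ch S .
\]
In all other cases the bracket in \eqref{eq:string} is palindromic, and $s_i(\ch S)=\ch S$. Sum these relations over all $i$-strings and apply an element $w$ with $w\alpha_i>0$. In every case we obtain
\[
\gamma_{w\alpha_i}\,ws_i(C)=\gamma^0_{w\alpha_i}\,w(C)
\]
in $e^\Lambda R$. By induction on the length, $\Gamma_w\,w(C)=\Gamma_w^0\,C$ for all $w$. Therefore $J(C)=N_0C$, and comparison with \eqref{eq:J1} completes the proof.
\end{proof}

\subsection{From crystals to partitions}
From now on $\mathfrak g$ has type $A_1^{(1)}$ if $n=1$ and type $D_{n+1}^{(2)}$ if $n\ge2$. In both cases the simple roots are
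\[
\alpha_0=\delta-\epsilon_1,\qquad \alpha_i=\epsilon_i-\epsilon_{i+1}\quad(0<i<n),\qquad \alpha_n=\epsilon_n,
\]
and the even nodes are $0$ and $n$. We put
\[
q=e^{-\delta},\qquad z_i=e^{-\epsilon_i},\qquad u=t_0,\qquad v=t_n,
\]
with $z=z_1$ when $n=1$. We assume that the level $\ell=k_0+2k_1+\dots+2k_{n-1}+k_n$ of $\Lambda$ is positive.

We use Kashiwara's convention, in which $f_i$ acts on the left factor of $b\otimes b'$ exactly when $\varphi_i(b)>\ve_i(b')$. An energy function $H$ on the tensor square of a perfect crystal is unchanged by $f_i$ for $i\ne0$. Under $f_0$ it falls by $1$ if $f_0$ acts on the left factor, and rises by $1$ otherwise.

The path realisation \cite{KMN1,KMN2} states the following. Take a perfect crystal of level $\ell$, and define its ground state by $\varphi(g_1)=\Lambda$ and $\varphi(g_{m+1})=\ve(g_m)$. Then $B(\Lambda)$ is isomorphic to the crystal of paths $p=\cdots\otimes p_2\otimes p_1$ with $p_m=g_m$ for large $m$, and
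\begin{equation}\label{eq:KMN}
\wt p=\Lambda+\sum_{m\ge1}(\wt p_m-\wt g_m)-\delta\sum_{m\ge1}m\big(H(p_{m+1}\otimes p_m)-H(g_{m+1}\otimes g_m)\big).
\end{equation}
The operators act on $p$ as they do on $b_{\ve(g_L)}\otimes p_L\otimes\dots\otimes p_1$ for large $L$.

We now choose a crystal $B$ of colours, a ground $g\in B$ with $\ve(g)=\varphi(g)=\Lambda$, a matrix $D$, and two functions $|b|$ and $x_0(b)$ on $B$.

\emph{The case $n=1$.} Start from the perfect crystal $\{0,\dots,\ell\}$ with
\[
f_1(m)=m+1,\quad f_0(m)=m-1,\quad \ve_1(m)=\varphi_0(m)=m,\quad \ve_0(m)=\varphi_1(m)=\ell-m,
\]
and $H(m\otimes m')=\max(m,\ell-m')$. Its ground state is $\cdots\otimes k_1\otimes k_0\otimes k_1\otimes k_0$. Let $B$ be its tensor square, and write $(x,y)$ for $y\otimes(\ell-x)$. This element has weight $(x-y)\epsilon_1$.

Grouping the factors of a path in pairs gives a sequence of colours $c_m=(x_m,y_m)$, eventually equal to $g=(k_1,k_1)$. The coefficient of $-\delta$ in \eqref{eq:KMN} is
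\[
\sum_{m\ge1}\Big((2m-1)\big(\max(x_m,y_m)-k_1\big)-2m\big(\min(y_m,x_{m+1})-k_1\big)\Big)=\sum_{m\ge1}mD(c_m,c_{m+1}),
\]
with $D$ as in \eqref{eq:D}. Writing $r_+=\max(r,0)$, the tensor product rule gives
\[
\ve_0(x,y)=\ell-y+(x-y)_+,\qquad \ve_1(x,y)=y+(y-x)_+ .
\]
It also shows that $f_1$ raises $y$ if $y<x$ and lowers $x$ otherwise, while $f_0$ lowers $y$ if $y>x$ and raises $x$ otherwise. Thus $f_1$ preserves $\max(x,y)$ and $f_0$ preserves $\min(x,y)$. For $b=(x,y)$, let $|b|=\max(x,y)$ and let $x_0(b)$ be the residue of $\min(x,y)$ modulo $2$.

\emph{The case $n\ge2$.} Let $B$ be the perfect crystal of \cite{KMN2,KKM}, also described in \cite[Section 2]{Han}. Its elements are the vectors of non-negative integers
\[
b=(x_1,\dots,x_n,x_0,\bar x_n,\dots,\bar x_1),\qquad x_0\le1,
\]
whose sum $|b|$ is at most $\ell$. We have
\[
\wt b=\sum_{i=1}^n(x_i-\bar x_i)\epsilon_i,\qquad \ve_0(b)=\ell-|b|+2(x_1-\bar x_1)_+,\qquad \ve_n(b)=2\bar x_n+x_0 .
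\]
Only $f_0$ changes $|b|$, and only $f_n$ changes $x_0$. The ground state is constant. Its value $g$ has $x_i=\bar x_i=k_i$ for $0<i<n$, $x_n=\bar x_n=\lfloor k_n/2\rfloor$ and $x_0\equiv k_n\pmod2$. Put $D(b,b')=H(b'\otimes b)$, with $H$ normalised by $H(g\otimes g)=0$. Closed formulas for $H$ are given in \cite{KKM,Han}.

In both cases, the following three facts hold.
\begin{enumerate}
\item[(a)] $\langle h_i,\wt b\rangle$ is even for $i\in\{0,n\}$ and $b\in B$.
\item[(b)] $\ve_0(b)\equiv\ell-|b|$ and $\ve_n(b)\equiv x_0(b)$ modulo $2$.
\item[(c)] For $i\in\{0,n\}$ and $j\ne i$, the operator $f_j$ preserves the parity of $\ve_i$ on $B$.
\end{enumerate}
Let $P_\Lambda$ be the generating function for the sequences \eqref{eq:grounded} with colours in $B$. Here a part $k$ of colour $b$ contributes $q^ke^{\wt b}$, with an additional factor $u$ if $|b|\not\equiv k_n$ and an additional factor $v$ if $x_0(b)\not\equiv k_n$ modulo $2$. For $n=1$ this is $P_{k_0,k_1}$.

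\begin{proposition}\label{prop:paths}
We have $P_\Lambda=F_\Lambda/(q;q)_\infty$.
\end{proposition}

\begin{proof}
A sequence \eqref{eq:grounded} is determined by its colours together with the integers
\begin{equation}\label{eq:mu}
\mu_m=\lambda_m-\sum_{m'\ge m}D(c_{m'},c_{m'+1}),
\end{equation}
which form an arbitrary ordinary partition. Its size is $\sum_m\mu_m+\sum_m mD(c_m,c_{m+1})$. The colours form an arbitrary path $p$, so \eqref{eq:KMN} accounts for the variables $q$ and $z_i$.

It remains to identify the exponents of $u$ and $v$. By (b) and the congruence $\ell-k_0\equiv k_n\pmod 2$, these are the numbers
\[
o_i'(p)=\#\{m:\ve_i(c_m)\not\equiv k_i\pmod2\},\qquad i=0,n .
\]
They vanish on the ground state, so it is enough to check \eqref{eq:rule} for $o'_i$.

Write $p=b_\Lambda\otimes c_L\otimes\dots\otimes c_1$, with $L$ so large that $c_m=g$ for $m\geq L$. For a node $j$, put
\[
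\sigma_m=\ve_j(c_m)-k_j-\sum_{m'>m}\langle h_j,\wt c_{m'}\rangle .
\]
We have $\sigma_L=0=\ve_j(b_\Lambda)$. So the tensor product rule says that $\ve_j(p)=\max_m\sigma_m$, and that $f_j$ acts on $c_m$ for the least $m$ attaining this maximum.

If $j\ne i$, then $o_i'$ is unchanged, by (c). If $j=i$, then (a) gives $\ve_i(p)\equiv\ve_i(c_m)-k_i\pmod2$, and $f_i$ raises $\ve_i(c_m)$ by one. Hence $o'_i$ rises by one if $\ve_i(p)$ is even and falls by one if it is odd.
\end{proof}

\subsection{Finding the denominator}
The orbits $W\alpha_0$ and $W\alpha_n$ consist of the roots $\pm\epsilon_i+m\delta$ with $m$ odd and $m$ even, respectively. Taking products over the positive roots in each orbit, put
\begin{align*}
\Pi_0(u)&=\prod_{\beta\in W\alpha_0,\ \beta>0}(1+ue^{-\beta})=\prod_{i=1}^n(-uz_iq,-uq/z_i;q^2)_\infty,\\
\Pi_n(v)&=\prod_{\beta\in W\alpha_n,\ \beta>0}(1+ve^{-\beta})=\prod_{i=1}^n(-vz_i,-vq^2/z_i;q^2)_\infty .
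\end{align*}
Put also
\[
\Delta=\prod_{i=1}^n(q^2,z_i^2,q^2/z_i^2;q^2)_\infty\prod_{i<j}\Big(z_iz_j,\frac{q^2}{z_iz_j},\frac{z_i}{z_j},\frac{q^2z_j}{z_i};q^2\Big)_\infty .
\]
The remaining real roots are $\pm\epsilon_i\pm\epsilon_j+2m\delta$ with $i<j$. The root $m\delta$ has multiplicity $1$ for odd $m$ and $n$ for even $m\neq0$. So the denominator identity \cite[Chapters 8 and 10]{Kac} reads
\begin{equation}\label{eq:den}
N_0\big|_{u=v=1}=\frac{(q;q^2)_\infty\,\Delta}{\Pi_0(1)\Pi_n(1)}.
\end{equation}

The next lemma is Theorem~\ref{th:DL} when $n=1$, and for $n\geq2$ it follows from the results of Konan \cite{Konan}. We include a short proof.

\begin{lemma}\label{lem:one}
We have
\[
F_{\Lambda_0}=\frac{\Pi_0(u)}{(uvq;q^2)_\infty},\qquad F_{\Lambda_n}=\frac{\Pi_n(v)}{(uvq;q^2)_\infty}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda_0$. The colours are the ground $g$ and the $2n+1$ letters $b$ with $|b|=1$. We order them by
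\[
1<\dots<n<\circ<\bar n<\dots<\bar1<g,
\]
where $\circ$ is the letter with $x_0=1$. For $n=1$ this order is $a<c<d<b$. Let $\eta(b,b')=0$ if $b>b'$ or $b=b'\in\{\circ,g\}$, and let $\eta(b,b')=1$ otherwise. We claim that
\begin{equation}\label{eq:eta}
D(b,b')=2\eta(b,b')-|b|+|b'| .
\end{equation}
For $n=1$ this can be read from \eqref{eq:primc}. For $n\ge2$, the function $H$ is constant on the classical components of $B\otimes B$. The pairs of letters form three components, generated by $1\otimes1$, $1\otimes2$ and $1\otimes\bar1$. The first consists of the $b'\otimes b$ with $b'\ge b$, other than $\circ\otimes\circ$. The $0$-arrows
\[
\bar1\otimes g\to g\otimes g\to g\otimes1,\quad 1\otimes g\to1\otimes1,\quad g\otimes2\to1\otimes2,\quad g\otimes\bar1\to1\otimes\bar1
\]
then give the values in \eqref{eq:eta}.

Consider the sequences \eqref{eq:grounded} for which all the integers \eqref{eq:mu} are even. By the proof of Proposition~\ref{prop:paths}, their generating function is $F_{\Lambda_0}/(q^2;q^2)_\infty$. Put $\nu_m=(\lambda_m+|c_m|)/2$. By \eqref{eq:eta}, the conditions say that the $\nu_m$ are integers with $\nu_m-\nu_{m+1}\ge\eta(c_m,c_{m+1})$. In other words, the pairs $(\nu_m,c_m)$ decrease lexicographically to $(0,g)$, and a pair may repeat only if its colour is $\circ$ or $g$.

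Such a sequence is a free choice of positive even parts of colour $g$, positive odd parts of colour $\circ$, and distinct positive odd parts of each other colour. The generating function is therefore $\Pi_0(u)/(q^2,uvq;q^2)_\infty$, which proves the first formula.

The diagram automorphism $i\mapsto n-i$ fixes $\delta$ and exchanges the two orbits. By the uniqueness in Lemma~\ref{lem:stat}, it also exchanges $o_0$ and $o_n$. This gives the second formula.
\end{proof}

\begin{proposition}\label{prop:den}
We have
\[
N_0=\frac{(uvq;q^2)_\infty\,\Delta}{\Pi_0(u)\Pi_n(v)}.
\]
\end{proposition}

\begin{proof}
Theorem~\ref{th:WK} gives $N_0F_{\Lambda_0}=N_{\Lambda_0}$. The right-hand side does not involve $u$, because $k_0=1$ is odd. Likewise $N_0F_{\Lambda_n}$ does not involve $v$. By Lemma~\ref{lem:one}, the series
\[
\frac{N_0\,\Pi_0(u)\Pi_n(v)}{(uvq;q^2)_\infty}
\]
is independent of both $u$ and $v$. At $u=v=1$ it equals $\Delta$, by \eqref{eq:den}.
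\end{proof}

For $n=1$, Proposition~\ref{prop:den} is a limiting case of Bailey's ${}_6\psi_6$ summation \cite{GR}. Combining Theorem~\ref{th:WK} with Propositions~\ref{prop:paths} and~\ref{prop:den}, we obtain the identity in every rank.

\begin{theorem}\label{th:rank}
For every $n\ge1$ and every dominant integral weight $\Lambda$ of positive level,
\[
P_\Lambda=\frac{\Pi_0(u)\,\Pi_n(v)}{(q;q)_\infty(uvq;q^2)_\infty\,\Delta}\;N_\Lambda .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $n=1$, so that the factor in front of $N_\Lambda$ is $\Theta$. If $w=s_{i_1}\cdots s_{i_m}$ is reduced, then $\Inv(w)$ consists of the roots $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$, and $\Lambda-w\Lambda=\sum_jk_{i_j}\beta_j$. Hence
\[
\Gamma_w\,e^{w\Lambda-\Lambda}=\prod_{j=1}^m\phi_{k_{i_j}}(e^{-\beta_j};t_{i_j}).
\]
For each $m\ge1$ there are two elements of length $m$. For $s_1s_0s_1\cdots$ the $e^{-\beta_j}$ are $z,zq,\dots,zq^{m-1}$. For $s_0s_1s_0\cdots$ they are $q/z,q^2/z,\dots,q^m/z$. So $N_\Lambda$ is the series \eqref{eq:N1}.
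\end{proof}

\section{Examples and further results}

\subsection{Infinite products}
Write $K_0=k_0+1$ and $K_1=k_1+1$. Suppose that $k_0$ is odd or $u=1$, and that $k_1$ is odd or $v=1$. Then every $\psi_j$ is a signed monomial, and grouping the terms of \eqref{eq:N1} in pairs gives
\begin{equation}\label{eq:theta}
N_{k_0,k_1}=\sum_{j\in\Z}z^{(K_0+K_1)j}q^{K_0j^2+K_1j(j-1)}\big(1-z^{K_1}q^{2K_1j}\big).
\end{equation}
We use the triple and quintuple product identities \cite{GR}:
\begin{align*}
\sum_{m\in\Z}(-1)^mZ^mp^{m(m-1)/2}&=(Z,p/Z,p;p)_\infty,\\
\sum_{j\in\Z}Z^{3j}p^{j(3j-1)/2}(1-Zp^j)&=(Z,p/Z,p;p)_\infty(pZ^2,p/Z^2;p^2)_\infty .
\end{align*}

\begin{proof}[Proof of Theorem~\ref{th:prod}]
The case $(1,0)$ is Theorem~\ref{th:DL}. Let $K$ be even. If $K_0=K_1=K$, then \eqref{eq:theta} is the first sum above with $Z=z^K$ and $p=q^K$. If $K_0=2K$ and $K_1=K$, it is the second with $Z=z^K$ and $p=q^{2K}$. Together with \eqref{eq:sym}, this proves all the product formulas.

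Conversely, suppose that $P_{k_0,k_1}$ is an infinite product. Since $\Theta$ is one, so is $N=N_{k_0,k_1}$. As $q=XY$, only finitely many binomials in such a product have degree in $Y$ below a given bound. Hence every power of $Y$ in $N/(N|_{Y=0})$ has a coefficient which is a polynomial in $X,u,v$.

Write $\phi=\phi_{k_0}(X;u)$, and let $\tau$ be $v$ or $1$ according as $k_1$ is even or odd. From \eqref{eq:N1},
\[
N=1+\phi-\tau Y^{K_1}\big(1+X^{2K_1}\phi\big)+O(Y^{K_1+1}).
\]
Since $1+X^{2K_1}\phi=X^{2K_1}(1+\phi)+1-X^{2K_1}$, it follows that
\[
Q=\frac{1-X^{2K_1}}{1+\phi}
\]
is a polynomial. If $k_0$ is odd, then $1+\phi=1-X^{K_0}$, and so $K_0$ divides $2K_1$. If $k_0$ is even and positive, then
\[
Q=\frac{(1-X^{2K_1})(1+uX)}{(1-X^{k_0+2})+uX(1-X^{k_0})}.
\]
The numerator and the denominator both have degree one in $u$, so $Q$ would be independent of $u$. This would force $1-X^{k_0+2}=1-X^{k_0}$, which is false.

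By \eqref{eq:sym}, the same conclusions hold with the indices exchanged. So each $k_i$ is zero or odd. If $k_1=0$, then $K_0$ divides $2$ and $k_0=1$, and symmetrically if $k_0=0$. If both are odd, then $K_0\mid2K_1$ and $K_1\mid2K_0$, so that $K_0/K_1\in\{\frac12,1,2\}$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:dil} and~\ref{cor:two}]
Under $q\to q^2$, $z\to q$, the series \eqref{eq:theta} becomes the triple product sum with $Z=q^{K_1}$ and $p=q^{\ell+2}$. Its two terms correspond to $m=-2j$ and $m=2j+1$. The factor $\Theta$ becomes
\[
\frac{(-uq,-vq;q^2)_\infty}{(q^2;q^2)_\infty^2\,(q^2,uvq^2;q^4)_\infty}.
\]
This proves Corollary~\ref{cor:dil}. The product in Corollary~\ref{cor:two} is the case $K=2$ of the first formula in Theorem~\ref{th:prod}. Its dilation is
\[
\frac{(-uq,-vq;q^2)_\infty}{(q^2;q^2)_\infty(uvq^2;q^4)_\infty},
\]
which is the generating function for $B(n;i,j)$.
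\end{proof}

\subsection{An example}
We illustrate Corollary~\ref{cor:two} for $n=3$. Omitting the final parts $0_{(1,1)}$, the six elements of $\mathcal P_{1,1}$ with $2|\pi|+\omega(\pi)=3$ are
\[
1_{(1,2)},\quad 2_{(2,1)},\quad 1_{(0,1)},\quad 2_{(1,0)},\quad 1_{(2,2)}+1_{(2,1)},\quad 1_{(0,0)}+0_{(0,1)}.
\]
With green parts primed, the six two-coloured partitions of $3$ are
\[
3,\quad 2+1,\quad 3',\quad 2+1',\quad 2'+1,\quad 2'+1'.
\]
In both lists the values of $(i,j)$ are, in order, $(1,0)$, $(1,0)$, $(0,1)$, $(0,1)$, $(2,1)$ and $(1,2)$.

\subsection{Products in every rank}
Theorem~\ref{th:rank} also gives an infinite family of products for each $n$, with all $n+2$ colour variables free.

\begin{corollary}
Let $K$ be a positive even integer and let $k_i=K-1$ for all $i$. Let $E(q,z_1,\dots,z_n)$ denote the product on the right-hand side of \eqref{eq:den}. Then
\[
P_\Lambda=\frac{\Pi_0(u)\,\Pi_n(v)}{(q;q)_\infty(uvq;q^2)_\infty\,\Delta}\;E(q^K,z_1^K,\dots,z_n^K).
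\]
\end{corollary}

\begin{proof}
All the $\tau_i$ equal $1$, so $N_\Lambda=\sum_w(-1)^{|\Inv(w)|}\prod_{\beta\in\Inv(w)}e^{-K\beta}$. This is the left-hand side of \eqref{eq:den} with each $e^{-\beta}$ replaced by $e^{-K\beta}$.
\end{proof}

\section{Concluding remarks}

Suppose that $i$ is an even node and that $k_i$ is even. Setting $t_i=0$ gives $\gamma_\beta=-e^{-2\beta}$ on $W\alpha_i$, which is the Weyl--Kac factor for the algebra in which $\alpha_i$ is doubled. So for even $k_0$ and $k_n$, the series $F_\Lambda$ interpolates between characters of type $D_{n+1}^{(2)}$ at $(u,v)=(1,1)$, of type $A_{2n}^{(2)}$ at $(1,0)$ and $(0,1)$, and of type $C_n^{(1)}$ at $(0,0)$. This explains the two extra parameters of Theorem~\ref{th:DL}: there is one for each node of $A_1^{(1)}$, because both nodes are even.

The evenness assumption in Lemma~\ref{lem:stat} cannot be removed. Suppose that $a_{ij}=-r$ is odd, that $k_i>r$ and that $k_j\geq1$. Using the coordinates in the proof of that lemma, with $(i_1,i_2)=(i,j)$, we find
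\[
f_if_jf_i^{\,r}b_\Lambda=f_jf_i^{\,r+1}b_\Lambda\neq0 .
\]
The last $f_i$ acts on an element with $\ve_i=0$ on the left and $\ve_i=r$ on the right, so no function satisfies \eqref{eq:rule}. In particular, our method adds no parameter to the identities of Dousse and Konan in type $A_{n-1}^{(1)}$ for $n\ge3$, where no node is even.

We have classified the products only in rank one, and our proofs above level one are not bijective. A bijection for Corollary~\ref{cor:two} which tracks both statistics, extending the one in \cite{DJ}, would be a natural next step.

\end{document}
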